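\documentclass[a4paper,11pt,DIV=13,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QA}{Q_{\mathrm A}}
\newcommand{\QS}{Q_{\mathrm S}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\brt{\langle}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
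\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Index and uniqueness of minimal surfaces with little or no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an embedded free boundary minimal surface in the unit ball with genus zero and $k\geq3$ boundary components is determined up to congruence by a rotational symmetry of order $k$ and one further symmetry reversing the axis.
This halves the order of the group under which the Morse index is known to be $2k$ and the nullity $3$, and it proves that all such surfaces are one and the same.
The rotation alone already forces the index to be at least $2k$.
Without symmetry, and in every genus, we prove that the index is at least the number of boundary components and at least the area divided by $\pi$.
In the round sphere we characterise the Lawson surfaces $\xi_{1,k-1}$ by their genus and their reflection symmetries.
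\end{abstract}

\tableofcontents

\section{Introduction}

A compact surface $\Sigma$ in the unit ball $\B^3$ is a \emph{free boundary minimal surface} if its mean curvature is zero and it meets $\Sp^2=\partial\B^3$ at right angles along $\partial\Sigma$.
Its \emph{Morse index} $\ind(\Sigma)$ counts the independent normal deformations which lower the area to second order, and its \emph{nullity} $\nul(\Sigma)$ is the dimension of the kernel of the second variation.
Unless we say otherwise, surfaces are connected and properly embedded, and therefore orientable.
A free boundary minimal surface of genus zero with $k$ boundary components will be called a \emph{$k$-noid}.
In genus zero the following values of the index have been established.
\begin{itemize}[nosep]
\item The flat disc has index $1$ and the critical catenoid has index $4$, see e.\,g.~\cite{Devyver}.
\item Karpukhin and Schulz \cite[Theorem~1.1]{KS} proved for $k\geq3$ that a $k$-noid with the symmetry group of a regular $k$-gonal prism, which has order $4k$, has index $2k$ and nullity $3$.
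Tran \cite{Tran} found this independently under further assumptions on the boundary.
\item Platt, Schulz and Wood \cite{PSW} constructed a $61$-noid with trivial symmetry group and index~$180$.
\end{itemize}
The theorem of Karpukhin and Schulz is our starting point.
We ask how much of its symmetry hypothesis is needed, what survives without symmetry, and how many surfaces it describes.
Prior results on these questions are as follows.

\emph{Upper bounds.}
Chodosh and Gianocca \cite{CG} showed that every $k$-noid has first Steklov eigenvalue~$1$.
For $k\geq3$ this leads to $\ind\leq3k-3$ \cite{Tran}, and the nullity is $3$ when equality holds \cite[Theorem~1.3]{PSW}.

\emph{Lower bounds.}
For genus $g$ and $b$ boundary components, Ambrozio, Carlotto and Sharp \cite{ACS} and Sargent \cite{Sargent} obtained $3\ind\geq2g+b-1$ from harmonic one-forms.
Carlotto \cite[§\,1]{Carlotto} recently raised this to $3\ind\geq2g+b+3$ for nonflat surfaces.
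Lower bounds under rotational or polyhedral symmetry are given in \cite{Tran}.
The numerical evidence of Chen and Osting \cite[Conjecture~1.1]{ChenOsting} suggests that $2k$ is the least index of a $k$-noid.

\emph{Uniqueness.}
The critical catenoid is the only $2$-noid \cite{CG,PariseZhu}.
Prismatic $k$-noids have been produced by gluing for large $k$ \cite{FPZ}, and for all $k\geq3$ by min-max theory \cite{FranzSchulz} and by eigenvalue optimisation \cite{KKMS}.
Whether these constructions agree is left open in \cite[Remark~1.2]{KS}.

\subsection{Main results}

Our first result weakens the hypothesis of \cite[Theorem~1.1]{KS} and strengthens its conclusion to a classification.

\begin{theorem}\label{thm:knoid}
For every $k\geq3$ there is a prismatic $k$-noid $\Sigma_k$ with the following property.
Let $\Sigma\subset\B^3$ be any $k$-noid which is invariant under a rotation of order $k$.
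\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{it:cyclic} $\Sigma$ has $k$ planes of symmetry through the axis of rotation, and $\ind(\Sigma)\geq2k$.
If $k=3$, then $\ind(\Sigma)=6$ and $\nul(\Sigma)=3$.
\item\label{it:unique} If some symmetry of $\Sigma$ reverses the axis, then $\Sigma$ is congruent to $\Sigma_k$.
In particular, $\ind(\Sigma)=2k$ and $\nul(\Sigma)=3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \ref{it:unique} applies to the rotation group of the prism, and to the group generated by the rotation and the reflection across the equatorial plane.
Both have order $2k$.
It also shows that the $k$-noids of \cite{FPZ,FranzSchulz,KKMS} are congruent.
The values $2k$ and $3$ for $\Sigma_k$ itself are quoted from \cite{KS}.
We do not know whether the extra symmetry in \ref{it:unique} can be dropped.
\end{remark}

The second result needs no symmetry and no restriction on the genus.

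\begin{theorem}\label{thm:bound}
Let $\Sigma\subset\B^3$ be a free boundary minimal surface with boundary components $\Gamma_1,\ldots,\Gamma_b$.
Let $L_i$ be the length of $\Gamma_i$ and $\Theta_i$ the integral of its geodesic curvature as a curve in $\Sp^2$.
Then
\begin{align}\label{eqn:main}
\ind(\Sigma)\geq\sum_{i=1}^b\biggl(\Bigl\lceil\frac{L_i+\Theta_i}{2\pi}\Bigr\rceil+\Bigl\lceil\frac{L_i-\Theta_i}{2\pi}\Bigr\rceil-1\biggr).
\end{align}
In particular,
\[
\ind(\Sigma)\geq b,\qquad\qquad\area(\Sigma)\leq\pi\ind(\Sigma),
\]
and the last inequality is strict unless $\Sigma$ is a flat disc.
\end{theorem}

\begin{remark}
Estimate \eqref{eqn:main} is attained by the disc and by the critical catenoid, for which $L_i\approx5.24$ and $\abs{\Theta_i}\approx3.47$.
It triples the coefficient of $b$ in \cite{ACS,Sargent,Carlotto}, though it has no term involving the genus.
Every $k$-noid with $k\geq3$ now satisfies $k\leq\ind\leq3k-3$.
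The surfaces $\Sigma_k$ show that the coefficient of $b$ cannot exceed $2$.
We do not prove the conjectured bound $2k$ for general $k$-noids.
\end{remark}

The uniqueness argument also works in the round sphere $\Sp^3\subset\R^4$.
Let $\dih_k\times\Z_2\times\Z_2$ act on $\R^4$, the first factor as the symmetry group of a regular $k$-gon in the $x_1x_2$-plane and the other two by changing the signs of $x_3$ and $x_4$.

\begin{theorem}\label{thm:Lawson}
For $k\geq3$, every closed, embedded minimal surface of genus $k-1$ in $\Sp^3$ which is invariant under $\dih_k\times\Z_2\times\Z_2$ is congruent to the Lawson surface $\xi_{1,k-1}$.
\end{theorem}

\begin{remark}
Kapouleas and Wiygul \cite{KW2022} proved this for the full symmetry group of $\xi_{1,k-1}$, which is twice as large.
The statement above is recorded as open in \cite[Remark~1.4]{KS}.
Together with the index computation for $\xi_{1,k-1}$ in \cite{KW2020}, it implies \cite[Theorem~1.3]{KS}.
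\end{remark}

\subsection{Strategy of the proof}

For Theorem~\ref{thm:bound} we test the second variation on the normal components of holomorphic maps $\Sigma\to\C^3$.
Comparing area with energy, as in \cite{EM,Lima}, leaves a Hermitian form on the boundary.
This form splits into two scalar first-order forms on each boundary curve, and we diagonalise them explicitly.
The Riemann--Roch theorem then counts the holomorphic variations with boundary values in the negative spectral subspace.
Holomorphic test variations go back to Micallef and Moore \cite{MM} and, for free boundary discs, to Fraser \cite{Fraser}.
The spectral boundary condition is of the type introduced by Atiyah, Patodi and Singer \cite{APS}.

Theorems~\ref{thm:knoid}\,\ref{it:unique} and~\ref{thm:Lawson} rest on Theorem~\ref{thm:quadrilateral}, a uniqueness result for surfaces whose fundamental domain under a reflection group is a quadrilateral.
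Such a domain has a single conformal modulus $m$.
Let $\Lambda(m)$ be the least energy of an equivariant map with this modulus.
An embedded minimal surface minimises the energy for its own modulus, and $\Lambda$ takes smaller values on both sides of that modulus.
Two different surfaces would therefore enclose a minimum of $\Lambda$.
This minimum yields a branched minimal surface which is stable under equivariant deformations, and no such surface exists.
The function $\Lambda$ is a dual form of the equivariant eigenvalue problems in \cite{KKMS}, and our use of a fixed conformal class is inspired by Montiel and Ros \cite{MR}.
A flat counterpart of Theorem~\ref{thm:quadrilateral} is Smyth's study of stationary discs in a tetrahedron \cite{Smyth}.

The passage from a smaller group to the prismatic one is carried out in Section~\ref{sec:applications} and relies on \cite{CG}.

\section{Index estimates without symmetry}\label{sec:index}

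Let $\Sigma\subset\B^3$ be a free boundary minimal surface of genus $g$ with $b$ boundary components.
We write $X$ for the inclusion, $\nu$ for a unit normal, $S=-d\nu$ for the shape operator, $A$ for the second fundamental form and $K=-\frac12\abs A^2$ for the Gauss curvature.
The second variation of area in the direction $u\nu$ is
\[
\QA(u)=\int_\Sigma\bigl(\abs{du}^2-\abs A^2u^2\bigr)-\int_{\partial\Sigma}u^2 .
\]
For complex $u$ we set $\QA(u)=\QA(\re u)+\QA(\im u)$.
This Hermitian form has complex index $\ind(\Sigma)$.
The Euclidean product $\brt{\cdot,\cdot}$ is extended complex bilinearly.

The outward conormal along $\partial\Sigma$ is $\eta=X$.
We orient $\Sigma$ and choose the unit tangent $T$ of $\partial\Sigma$ such that $(\eta,T)$ is positive.
A prime denotes the derivative with respect to the arclength $s$.
Then
\begin{align}\label{eqn:frenet}
X'=T,\qquad T'=-X+\kappa\nu,\qquad\nu'=-\kappa T,
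\end{align}
where $\kappa=A(T,T)=-A(\eta,\eta)$ is the geodesic curvature of $\partial\Sigma$ in $\Sp^2$, and $A(\eta,T)=0$.
We put $\Theta_i=\int_{\Gamma_i}\kappa$.
Its sign plays no role in \eqref{eqn:main}.

\subsection{Holomorphic variations}

The following form of the comparison between area and energy allows vector fields which are not tangent to $\Sp^2$.

\begin{lemma}\label{lem:comparison}
Let $V\colon\Sigma\to\R^3$ be smooth and $u=\brt{V,\nu}$.
Along $\partial\Sigma$ write $V=fX+aT+u\nu$.
Then
\[
\QA(u)\leq\int_\Sigma\abs{dV}^2-\int_{\partial\Sigma}\bigl(\abs V^2+fa'-af'-2\kappa uf\bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi=V-u\nu$.
The tangential and normal parts of $dV$ are $P=\nabla\xi-uS$ and $\beta=du+A(\xi,\cdot)$.
Since $S$ is trace-free,
\begin{align*}
\det P&=\det\nabla\xi+u\brt{A,\nabla\xi}+Ku^2,&
\abs\beta^2&=\abs{du}^2+2A(\xi,\nabla u)-K\abs\xi^2 .
\end{align*}
The Codazzi equation and the Ricci identity give
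\begin{align*}
\divop(uS\xi)&=A(\xi,\nabla u)+u\brt{A,\nabla\xi},&
\divop\bigl((\divop\xi)\xi-\nabla_\xi\xi\bigr)&=2\det\nabla\xi-K\abs\xi^2 .
\end{align*}
Consequently
\[
\abs\beta^2+2\det P=\abs{du}^2-\abs A^2u^2+\divop\bigl(2uS\xi+(\divop\xi)\xi-\nabla_\xi\xi\bigr).
\]
On $\partial\Sigma$ we have $\brt{S\xi,\eta}=-\kappa f$, and \eqref{eqn:frenet} yields
\[
\brt[\big]{(\divop\xi)\xi-\nabla_\xi\xi,\eta}=f\brt{\nabla_T\xi,T}-a\brt{\nabla_T\xi,\eta}=f(a'+f)-a(f'-a).
\]
The claim follows from the divergence theorem, because $\abs\beta^2+2\det P\leq\abs\beta^2+\abs P^2=\abs{dV}^2$.
\end{proof}

\begin{lemma}\label{lem:holomorphic}
Let $V\colon\Sigma\to\C^3$ be holomorphic and smooth up to the boundary, and let $u=\brt{V,\nu}$.
Along $\partial\Sigma$ set $w=\brt{V,X-iT}$ and $v_\pm=(u\mp w)/\sqrt2$.
Then
\begin{align}\label{eqn:boundaryform}
\QA(u)\leq\sum_\pm\int_{\partial\Sigma}\Bigl(\im(\bar v_\pm v_\pm')-(1\pm\kappa)\abs{v_\pm}^2\Bigr).
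\end{align}
\end{lemma}

\begin{proof}
As $V$ is harmonic and $V'=i\partial_\eta V$, we have $\int_\Sigma\abs{dV}^2=\int_{\partial\Sigma}\im\brt{\bar V,V'}$.
Write $V=fX+aT+u\nu$ with complex coefficients, so that $w=f-ia$.
By \eqref{eqn:frenet},
\[
\im\brt{\bar V,V'}=\im(\bar ff'+\bar aa'+\bar uu')-2\im(\bar fa)+2\kappa\im(\bar ua).
\]
Applying Lemma~\ref{lem:comparison} to $\re V$ and $\im V$, we must subtract
$\abs f^2+\abs a^2+\abs u^2+\re(\bar fa'-\bar af')-2\kappa\re(\bar uf)$ from this integrand.
We collect terms by means of
\begin{align*}
\im(\bar ww')&=\im(\bar ff'+\bar aa')-\re(\bar fa'-\bar af'),\\
\abs w^2&=\abs f^2+\abs a^2+2\im(\bar fa),\\
\re(\bar uw)&=\re(\bar uf)+\im(\bar ua).
\end{align*}
The result is
\[
\QA(u)\leq\int_{\partial\Sigma}\Bigl(\im(\bar uu'+\bar ww')-\abs u^2-\abs w^2+2\kappa\re(\bar uw)\Bigr).
\]
This is \eqref{eqn:boundaryform}, since $(u,w)\mapsto(v_+,v_-)$ is a constant unitary map and $2\re(\bar uw)=\abs{v_-}^2-\abs{v_+}^2$.
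\end{proof}

\subsection{Counting negative directions}

The support surface $\Sp^2$ is real analytic.
Hence $\Sigma$ is contained in a slightly larger open minimal surface $\Sigma'$, in which the $\Gamma_i$ are real analytic curves \cite[§\,2.8]{DHT}.
We call a function on $\Gamma_i$ \emph{exterior} if its Fourier series contains only modes $e^{2\pi ijs/L_i}$ with $j\leq0$.
(In exponents, the factor $i$ is always the imaginary unit.)
An exterior function $y$ satisfies
\begin{align}\label{eqn:exterior}
\int_{\Gamma_i}\im(\bar yy')\leq0 .
\end{align}

Let $E\to\Sigma'$ be a holomorphic vector bundle of rank $r$ with a real analytic frame $e_1,\ldots,e_r$ along $\partial\Sigma$.
The \emph{degree} of the frame is the total winding number of $e_1\wedge\dots\wedge e_r$ along $\partial\Sigma$ relative to a nowhere vanishing continuous section of $\det E$ over $\Sigma$.
It does not depend on the section.

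\begin{lemma}\label{lem:RR}
If the frame has degree $d$, then the holomorphic sections of $E$ defined near $\Sigma$ whose coefficients in the frame are exterior form a complex vector space of dimension at least $d+r(1-g)$.
\end{lemma}

\begin{proof}
The function $\zeta=e^{2\pi is/L_i}$ on $\Gamma_i$ extends to a biholomorphism from a collar of $\Gamma_i$ in $\Sigma'$ onto an annulus, in which $\Sigma$ corresponds to $\abs\zeta\leq1$.
Attaching the disc $\{\abs\zeta\geq1\}\cup\{\infty\}$ to each $\Gamma_i$ thus produces a closed Riemann surface of genus $g$.
The frame extends holomorphically to thin collars, and we use it to glue $E$ to the trivial bundle over the discs.

Consider a nowhere vanishing section of $\det E$ over $\Sigma$.
Its coefficients with respect to $e_1\wedge\dots\wedge e_r$ have total winding number $-d$ along $\partial\Sigma$, hence $d$ along the oppositely oriented boundaries of the discs.
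So the glued bundle has degree $d$.
By the Riemann--Roch theorem it has at least $d+r(1-g)$ independent holomorphic sections.
Their coefficients are holomorphic on the discs and therefore exterior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Since $X$ is a harmonic immersion, the derivatives $X_z$ in holomorphic coordinates span a holomorphic line subbundle $\mathcal L\cong T^{1,0}\Sigma'$ of $\Sigma'\times\C^3$.
Let $E=(\Sigma'\times\C^3)/\mathcal L$.
Every holomorphic section of $E$ near $\Sigma$ is represented by a holomorphic map $V$ into $\C^3$, because holomorphic line bundles on open Riemann surfaces have vanishing first cohomology \cite[§§\,26,\,30]{Forster}.
Along $\partial\Sigma$ the bundle $\mathcal L$ is spanned by the isotropic vector $X-iT$.
The functions $u$ and $w$ in Lemma~\ref{lem:holomorphic} therefore depend only on the section.
On $\partial\Sigma$ they are its coefficients in the frame $\bigl(\nu,\frac12(X+iT)\bigr)$ of $E$.

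By the Poincar\'e--Hopf theorem, the frame $X-iT$ of $\mathcal L$ has degree $\chi(\Sigma)$.
The determinant of $(X-iT,\nu,X+iT)$ is constant.
Hence the above frame of $E$ has degree $-\chi(\Sigma)=2g-2+b$, and so does the frame with coefficients $(v_+,v_-)$.

On $\Gamma_i$ we define
\[
n_i^\pm=\Bigl\lceil\frac{L_i\pm\Theta_i}{2\pi}\Bigr\rceil-1,\qquad
\delta_i^\pm=\frac{L_i\pm\Theta_i-2\pi n_i^\pm}{L_i}>0,\qquad
\theta_\pm(s)=\int_0^s(1\pm\kappa-\delta_i^\pm).
\]
Then $e^{i\theta_\pm}$ is a real analytic function on $\Gamma_i$ with winding number $n_i^\pm$.
Write $v_\pm=e^{i\theta_\pm}y_\pm$.
The frame with coefficients $(y_+,y_-)$ has degree $2g-2+b+\sum_i(n_i^++n_i^-)$.
By Lemma~\ref{lem:RR}, the sections for which $y_+$ and $y_-$ are exterior form a space of dimension at least
\begin{align}\label{eqn:count}
\sum_{i=1}^b(n_i^++n_i^-+1).
\end{align}
For such a section, \eqref{eqn:boundaryform} and \eqref{eqn:exterior} give
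\[
\QA(u)\leq\sum_{i,\pm}\int_{\Gamma_i}\Bigl(\im(\bar y_\pm y_\pm')-\delta_i^\pm\abs{y_\pm}^2\Bigr)\leq-\sum_{i,\pm}\delta_i^\pm\int_{\Gamma_i}\abs{y_\pm}^2 .
\]
The right hand side is negative unless the section vanishes on $\partial\Sigma$, and hence identically.
As $u$ depends linearly on the section, \eqref{eqn:count} is a lower bound for the index.
This proves \eqref{eqn:main}.

Let $t_i$ be the $i$th summand in \eqref{eqn:main}.
The curve $\Gamma_i$ is embedded, so it bounds a disc in $\Sp^2$ of area $2\pi-\abs{\Theta_i}>0$.
The spherical isoperimetric inequality then reads $L_i^2+\Theta_i^2\geq4\pi^2$.
If $\Theta_i=0$, both ceilings in $t_i$ are at least $1$.
Otherwise $L_i+\abs{\Theta_i}>2\pi$ and $L_i-\abs{\Theta_i}>-2\pi$, so one ceiling is at least $2$ and the other at least $0$.
In both cases $t_i\geq1$, whence $\ind(\Sigma)\geq b$.

We also have $t_i\geq L_i/\pi-1$, so that $t_i\geq\max\{1,L_i/\pi-1\}\geq L_i/(2\pi)$.
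Since $\sum_iL_i=2\area(\Sigma)$, the area bound follows.
Equality requires $L_i=2\pi$ and $t_i=1$ for all $i$, and then $\Theta_i=0$.
By the equality case of the isoperimetric inequality, every $\Gamma_i$ is a great circle.
These curves are disjoint, so $b=1$ and $\Sigma$ is a flat disc.
\end{proof}

\section{Surfaces with a quadrilateral fundamental domain}\label{sec:quadrilateral}

In this section $N$ is either $\B^3\subset\R^n$ with $n=3$, or $\Sp^3\subset\R^n$ with $n=4$.
A minimal surface in $N$ is understood to have free boundary in the first case and to be closed in the second.
For such a surface $\Sigma$, with inclusion $X$, let $\mu$ be the length measure of $\partial\Sigma$ in the first case and twice the area measure in the second.
For scalar or vector valued $v$ we define
\[
\QS(v)=\int_\Sigma\abs{dv}^2-\int\abs v^2\,d\mu .
\]
In both cases the components of $X$ lie in the kernel of $\QS$, and $\abs X=1$ on the support of $\mu$.
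The second variation of area is $\QA(u)=\QS(u)-\int_\Sigma\abs A^2u^2$.

\begin{lemma}\label{lem:rigidity}
Suppose that $\Sigma$ is not totally geodesic.
Let $U\subset\Sigma$ be relatively open and meet the support of $\mu$, and let $M$ be a linear endomorphism of $\R^n$.
Assume that $Y=MX$ restricts to a conformal minimal immersion $U\to N$, which satisfies the free boundary condition along $U\cap\partial\Sigma$.
Then $M$ is orthogonal.
\end{lemma}

\begin{proof}
In the sphere we compare $\Delta Y=-\abs{dY}^2Y$ with $\Delta Y=M\Delta X=-2Y$ and find that $Y$ is isometric.
In the ball we compare $\partial_\eta Y=\abs{\partial_\eta Y}Y$ with $\partial_\eta Y=MX=Y$ and find that $Y$ preserves arclength on $U\cap\partial\Sigma$.
Moreover $\abs Y=1$ on $U\cap\operatorname{supp}\mu$.
At each point of this set, the quadratic form $\abs{Mx}^2-\abs x^2$ therefore vanishes on the hyperplane $\nu^\perp\subset\R^n$.
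A nonzero quadratic form vanishes on at most two hyperplanes.
If $M$ were not orthogonal, $\nu$ would thus equal a constant $\nu_0$ on an open set, respectively on a boundary arc.
Then $\brt{X,\nu_0}$ would vanish on that open set, respectively have zero Cauchy data on that arc.
By unique continuation $\Sigma$ would be totally geodesic.
\end{proof}

Let $G\subset\operatorname O(n)$ be a finite group generated by reflections which fixes no nonzero vector.
A closed chamber of $G$ is a simplicial cone with $n$ walls.
Its intersection $W$ with $N$ is a tetrahedron, with $n$ faces contained in walls and, if $N=\B^3$, one \emph{free} face contained in $\Sp^2$.
We fix an enumeration $F_1,\ldots,F_4$ of the faces.

\begin{definition}\label{defn:quadrilateral}
An embedded $G$-invariant minimal surface $\Sigma\subset N$ is \emph{quadrilateral} if it meets the interior of $W$ and $D=\Sigma\cap W$ is a closed disc whose boundary $D\cap\partial W$ consists of four arcs, contained in $F_1,\ldots,F_4$ in this cyclic order.
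\end{definition}

Such a surface meets the faces of $W$ orthogonally.
It is not totally geodesic.
Indeed, the normal line of a $G$-invariant hyperplane is reversed by some reflection in $G$, so that the hyperplane is a mirror and misses the interior of $W$.

\begin{theorem}\label{thm:quadrilateral}
For each enumeration of the faces of $W$ there is at most one quadrilateral minimal surface.
\end{theorem}

\subsection{The reduced energy}

Number the sides of the square $[0,1]^2$ cyclically.
Let $\cA$ be the set of bounded maps $Y\in H^1([0,1]^2;\R^n)$ with the following properties.
\begin{itemize}[nosep]
\item If $F_j$ lies in a wall, the trace of $Y$ on the $j$th side takes values in the hyperplane spanned by $F_j$.
\item If $N=\B^3$, then $\abs Y=1$ on the side belonging to the free face. If $N=\Sp^3$, then $\abs Y=1$ almost everywhere.
\end{itemize}
For $m>0$ we identify the square with the rectangle $R_m=[0,m]\times[0,1]$, which carries the coordinate $\zeta=x+iy$, by a horizontal stretch.
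We set
\[
E_m(Y)=\frac12\int_{R_m}\abs{dY}^2,\qquad\qquad\Lambda(m)=\inf_{Y\in\cA}E_m(Y).
\]
In the coordinates of the square, $E_m(Y)=\frac12\int\bigl(m^{-1}\abs{\partial_1Y}^2+m\abs{\partial_2Y}^2\bigr)$.

Take one copy of $R_m$ for each $\gamma\in G$.
Whenever $s_j$ is the reflection across a face $F_j$, glue the copies $\gamma$ and $\gamma s_j$ along their $j$th sides.
The result is a compact connected Riemann surface $S_m$, on which $G$ acts with each $s_j$ anticonformal.
Every $Y\in\cA$ extends to a $G$-equivariant map in $H^1(S_m;\R^n)$.
Conversely, bounded equivariant $H^1$-maps with the same constraint on $\abs Y$ restrict to elements of $\cA$.

If $\Sigma$ is quadrilateral, there is a unique $m$, its \emph{modulus}, such that $D$ has a conformal parametrisation $X\colon R_m\to D$ respecting the numbering of the sides.
Then $X\in\cA$ and $E_m(X)=\area(D)$, and the extension of $X$ identifies $S_m$ with $\Sigma$.

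\begin{lemma}\label{lem:minimiser}
If $\Sigma$ is quadrilateral with modulus $m$, then $\Lambda(m)=E_m(X)$.
No other quadrilateral surface has modulus $m$.
\end{lemma}

\begin{proof}
The argument is a ground state substitution across the mirrors, compare \cite{ChoeSoret}.
We regard $Y\in\cA$ as an equivariant map on $\Sigma$.
Since $\abs Y=\abs X=1$ on the support of $\mu$ and $\QS(X)=0$,
\begin{align}\label{eqn:energydifference}
2\abs G\bigl(E_m(Y)-E_m(X)\bigr)=\QS(Y).
\end{align}
Let $\alpha$ run over the unit normals of all mirrors of $G$.
The operator $B=\sum_\alpha\alpha\otimes\alpha$ is positive definite and commutes with $G$.
In particular it commutes with the reflection across $\alpha^\perp$, so each $\alpha$ is an eigenvector of $B$.
Hence there are $c_\alpha>0$ with
$\abs x^2=\sum_\alpha\brt{x,B^{-1/2}\alpha}^2=\sum_\alpha c_\alpha\brt{x,\alpha}^2$ for all $x\in\R^n$, and
\begin{align}\label{eqn:roots}
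\QS(Y)=\sum_\alpha c_\alpha\QS\bigl(\brt{Y,\alpha}\bigr).
\end{align}
Fix $\alpha$ and set $v=\brt{Y,\alpha}$ and $\varphi=\brt{X,\alpha}$.
The function $v$ is odd under the reflection across $\alpha^\perp$, so its trace on $\{\varphi=0\}$ vanishes.
For $\varepsilon>0$ we test the equation $\QS(\varphi,\cdot)=0$ with the function equal to $v^2/(\varphi+\varepsilon)$ on $\{\varphi>0\}$ and to zero elsewhere.
This gives
\[
\int_{\{\varphi>0\}}\abs{dv}^2-\int_{\{\varphi>0\}}\frac{\varphi v^2}{\varphi+\varepsilon}\,d\mu
=\int_{\{\varphi>0\}}(\varphi+\varepsilon)^2\abs[\Big]{d\Bigl(\frac v{\varphi+\varepsilon}\Bigr)}^2 .
\]
By Fatou's lemma, $\QS(v)\geq2\int_{\{\varphi>0\}}\varphi^2\abs{d(v/\varphi)}^2\geq0$.
In view of \eqref{eqn:energydifference} and \eqref{eqn:roots}, $X$ minimises $E_m$.

Now let $Y$ parametrise a second quadrilateral surface with modulus $m$.
Then $Y$ is a minimiser too, so every term in \eqref{eqn:roots} vanishes.
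The inward normals $\alpha_1,\ldots,\alpha_n$ of the walls form a basis of $\R^n$, and on $D$ we obtain $\brt{Y,\alpha_j}=a_j\brt{X,\alpha_j}$ with constants $a_j>0$.
Thus $Y=MX$ on $D$, where $M^\top\alpha_j=a_j\alpha_j$.
By Lemma~\ref{lem:rigidity}, $M$ is orthogonal.
Hence $a_j=1$ for all $j$ and $Y=X$.
\end{proof}

\subsection{Instability and uniqueness}

\begin{lemma}\label{lem:constant}
Let $q$ be holomorphic and integrable in the interior of $R_m$.
If $q$ extends continuously with real values to the four open sides, then $q$ is a real constant.
\end{lemma}

\begin{proof}
Schwarz reflection extends $q$ to a doubly periodic function which is holomorphic away from the lattice generated by the corners.
Being locally integrable, it has at most simple poles.
Two reflections compose to the half-turn about a lattice point, so $q$ is even about that point and has no pole there.
Liouville's theorem applies.
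\end{proof}

\begin{lemma}\label{lem:unstable}
Suppose that $Y\in\cA$ extends to a nonconstant, smooth, weakly conformal harmonic map $S_m\to N$, which satisfies the free boundary condition if $N=\B^3$.
Then there is a function $m(t)$, with $m(t)\to m$ as $t\to0$, such that $\Lambda(m(t))<E_m(Y)$ for all small $t\neq0$.
If $Y$ parametrises a quadrilateral surface, we can arrange that $m(t)$ has nonzero derivative at $t=0$.
\end{lemma}

\begin{proof}
The branch points of $Y$ in the interior are isolated.
If $N=\B^3$, there are none on $\partial S_m$, by the Hopf lemma for the subharmonic function $\abs Y^2$.
So there are only finitely many.
Away from them let $\nu$ be the unit normal determined by orientations of $S_m$ and $N$.
Each $s_j$ reverses both orientations, so $\nu$ is equivariant.

Points have zero capacity.
We can therefore choose a smooth $G$-invariant function $u$ which vanishes near the branch points and has $\QS(u)<0$, where $\mu$ is now induced by $Y$.
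If there are no branch points, we take $u=1$.
The maps
\[
Y_t=\frac{Y+tu\nu}{\sqrt{1+t^2u^2}}
\]
are equivariant, satisfy the constraint in the definition of $\cA$, and have initial velocity $u\nu$.
Since $\QA(u)\leq\QS(u)<0$, the area of $Y_t|_{R_m}$ is less than $E_m(Y)$ for small $t\neq0$.

The map $Y_t$ agrees with $Y$ near the branch points and is an immersion elsewhere.
It is therefore weakly conformal for a conformal structure which depends smoothly on $t$.
With this structure, $R_m$ is equivalent to some rectangle $R_{m(t)}$, where $m(t)\to m$.
Reparametrising $Y_t$ over $R_{m(t)}$ gives an element of $\cA$ whose energy equals its area.
This proves the first claim.

Let $Y$ parametrise a quadrilateral surface, with induced metric $\lambda^2(dx^2+dy^2)$ on $R_m$, and take $u=1$.
The function $A(\partial_\zeta,\partial_\zeta)$ is holomorphic, and it is integrable because it is bounded by a multiple of $\lambda^2$.
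It is real on the sides, which are lines of curvature since the surface meets the umbilic faces orthogonally.
By Lemma~\ref{lem:constant}, $A=c\,(dx^2-dy^2)$, and $c\neq0$ as the surface is not totally geodesic.

The metrics $g_t$ induced by $Y_t$ have derivative $-2A$ at $t=0$.
The principal curvatures $\pm c\lambda^{-2}$ are bounded, and uniformly on $R_m$ we have
\[
\sqrt{\det g_t}\;g_t^{-1}=\operatorname{id}+2tc\lambda^{-2}\operatorname{diag}(1,-1)+O(t^2).
\]
The number $1/m(t)$ is the least Dirichlet integral, with respect to $g_t$, of a function equal to $0$ on $\{x=0\}$ and to $1$ on $\{x=m\}$.
For $t=0$ the minimiser is $x/m$.
Consequently
\[
\frac1{m(t)}=\frac1m+\frac{2tc}{m^2}\int_{R_m}\lambda^{-2}\,dx\,dy+O(t^2),
\]
and the coefficient of $t$ is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrilateral}]
Suppose that there are two such surfaces.
By Lemma~\ref{lem:minimiser} they have different moduli $m_0<m_1$, and their energies are $\Lambda(m_0)$ and $\Lambda(m_1)$.

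We minimise $E_m(Y)$ jointly over $(m,Y)\in[m_0,m_1]\times\cA$.
The nearest point projection onto the closed unit ball of $\R^n$ preserves $\cA$ and does not increase the energy.
A minimising sequence can thus be taken bounded in $H^1$ and in $L^\infty$.
The constraints pass to weak limits, so the minimum is attained at some pair $(m_*,Y)$.
By the second part of Lemma~\ref{lem:unstable}, $\Lambda$ takes values below $\Lambda(m_0)$ and below $\Lambda(m_1)$ inside the interval.
Therefore $m_0<m_*<m_1$.

Extend $Y$ to $S_{m_*}$.
Let $V$ be a bounded $H^1$-map with $\brt{V,Y}=0$ wherever the constraint $\abs Y=1$ is imposed.
If $V$ is equivariant, then $(Y+tV)/\sqrt{1+t^2\abs V^2}$ belongs to $\cA$, and minimality gives $\int\brt{dY,dV}=0$.
Averaging over $G$ extends this identity to all such $V$.
Hence $Y$ is weakly harmonic, with free boundary if $N=\B^3$.
Weakly harmonic maps of this kind are smooth, by \cite{Helein} for the sphere and by \cite{Scheven,LP} up to the boundary for the ball.
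Moreover $Y$ is nonconstant, because $G$ fixes no unit vector.

The function
\[
q=\abs{Y_x}^2-\abs{Y_y}^2-2i\brt{Y_x,Y_y}
\]
is holomorphic and integrable on $R_{m_*}$.
On a side belonging to a wall, equivariance makes the tangential derivative of $Y$ parallel and the normal derivative perpendicular to that wall.
On the free side, the normal derivative is parallel to $Y$ and the tangential derivative is perpendicular to $Y$.
So $q$ is real on all sides and constant by Lemma~\ref{lem:constant}.
Since $m_*$ is an interior minimum of $m\mapsto E_m(Y)$, we have $\int_{R_{m_*}}(\abs{Y_x}^2-\abs{Y_y}^2)=0$.
Thus $q=0$ and $Y$ is weakly conformal.

Lemma~\ref{lem:unstable} now provides $m\in[m_0,m_1]$ with $\Lambda(m)<E_{m_*}(Y)$.
This contradicts the choice of $(m_*,Y)$.
\end{proof}

\section{Surfaces with rotational symmetry}\label{sec:applications}

\subsection{\texorpdfstring{Free boundary minimal $k$-noids}{Free boundary minimal k-noids}}

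Let $\Sigma\subset\B^3$ be a $k$-noid with $k\geq3$ which is invariant under the rotation $r$ by the angle $2\pi/k$ about the $x_3$-axis.
We use two known properties of $k$-noids.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{it:graph}
$\Sigma$ avoids the origin and is a radial graph, so that $h=\brt{X,\nu}$ is positive in the interior for a suitable choice of $\nu$ \cite[Corollary~4.2]{KM}.
In particular, every symmetry of $\Sigma$ preserves $\nu$, and $r$ preserves the orientation of $\Sigma$.
\item\label{it:steklov}
If $\int_{\partial\Sigma}v=0$, then $\QS(v)\geq0$, with equality only for linear combinations of $X_1,X_2,X_3$.
Indeed, the first Steklov eigenvalue is $1$ by \cite[Theorem~1.1]{CG}, and in genus zero its multiplicity is at most $3$ by \cite[Theorem~2.3]{FS}.
\end{enumerate}

\begin{lemma}\label{lem:model}
The surface $\Sigma$ is conformally equivalent to the complement $\Omega\subset\Sp^2$ of $k$ congruent round caps centred at equally spaced points of the equator, in such a way that $r$ acts by a rotation about the poles.
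The conformal and anticonformal automorphisms of $\Omega$ form the prismatic group of order $4k$.
\end{lemma}

\begin{proof}
By Koebe's theorem, $\Sigma$ is equivalent to the complement of $k$ round discs in the Riemann sphere, and its automorphisms are restrictions of M\"obius maps or of their conjugates.
We may assume that $r$ acts as multiplication by a primitive $k$th root of unity.
A disc preserved by a nontrivial power of $r$ contains $0$ or $\infty$ and is then preserved by $r$.
There are at most two such discs.
Since $k\geq3$, some disc has a free orbit, and this orbit comprises all discs.
After a complex dilation they are orthogonal to the unit circle, which proves the first claim.

A M\"obius map preserving every disc has $k\geq3$ fixed points and is the identity.
So the automorphism group is finite and fixes a point of hyperbolic $3$-space.
The prismatic group fixes only the centre of the ball model.
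Hence all automorphisms are isometries of $\Sp^2$ which permute the centres of the caps.
\end{proof}

\begin{lemma}\label{lem:mirrors}
The surface $\Sigma$ is invariant under reflections across $k$ planes containing the $x_3$-axis.
\end{lemma}

\begin{proof}
We identify $\Sigma$ with $\Omega$.
Let $\phi$ be one of the $k$ reflections of $\Omega$ across a great circle through the poles, and set $Y=X\circ\phi$.
Conformal invariance of the energy and $\abs Y=1$ on $\partial\Sigma$ give $\QS(Y)=\QS(X)=0$.
Since $Y\circ r=r^{-1}Y$ and $r$ preserves arclength, the components $Y_1$ and $Y_2$ have zero mean on $\partial\Sigma$.
Let $f=X_3-Y_3$.
As $X_3$ lies in the kernel of $\QS$, property \ref{it:steklov} implies
\begin{align}\label{eqn:f}
\QS(f)=\QS(Y_3)=-\QS(Y_1)-\QS(Y_2)\leq0 .
\end{align}
The function $f$ is invariant under $r$ and odd under $\phi$.
It is therefore odd under all $k$ reflections and vanishes on their mirrors, which cut $\Omega$ into $2k$ sectors.

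Suppose that $f\neq0$.
Then $f$ is nonzero on each sector.
By \eqref{eqn:f}, its restriction $f_1$ to some sector, extended by zero, satisfies $\QS(f_1)\leq0$.
The function $f_1-f_1\circ r$ is nonzero, has zero mean on $\partial\Sigma$, and satisfies $\QS(f_1-f_1\circ r)=2\QS(f_1)\leq0$.
By \ref{it:steklov} it is harmonic.
This is impossible because it vanishes on an open set.

Thus $Y_3=X_3$, and $\QS(Y_1)=\QS(Y_2)=0$ by \eqref{eqn:f}.
Using \ref{it:steklov} again, we find $Y=MX$ for a linear map $M$, which is orthogonal by Lemma~\ref{lem:rigidity}.
It preserves $\Sigma$ and the coordinate $x_3$, and $Mr=r^{-1}M$.
Since $k\geq3$, it is the reflection across a vertical plane.
Composing it with the powers of $r$ gives the remaining reflections.
\end{proof}

The next proof uses the familiar nodal domain count for a rotational Jacobi field, as in \cite{KW2020,KS}.

\begin{proposition}\label{prop:cyclic}
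We have $\ind(\Sigma)\geq2k$.
\end{proposition}

\begin{proof}
It suffices to find a space of dimension $2k$ on which $\QA\leq0$ and which meets $\ker\QA$ trivially.
Such a space projects injectively onto the span of the negative eigenfunctions.

The function $\varrho=\brt{e_3\times X,\nu}$ lies in $\ker\QA$.
It does not vanish identically, because $r$ permutes the boundary components and so $\Sigma$ is not a surface of revolution.
It is invariant under $r$ and odd under the reflections of Lemma~\ref{lem:mirrors}.
Its restrictions to the $2k$ wedges between the mirrors, extended by zero, span a space of dimension $2k$ on which $\QA$ vanishes.
Let $Z_1$ be the subspace of those functions whose average over the powers of $r$ is zero.
It has dimension $2k-2$.
By unique continuation, an element of $Z_1\cap\ker\QA$ is a multiple of $\varrho$, and hence zero.

Let $Z_0$ be spanned by the $r$-invariant functions $h$ and $\nu_3$.
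Both solve $\Delta u+\abs A^2u=0$, and $h=0$ on $\partial\Sigma$.
Integration by parts gives $\QA(h)=\QA(h,\nu_3)=0$, and $h\notin\ker\QA$ by the Hopf lemma.
Lemma~\ref{lem:comparison} applies with $V=e_3$, for which $f'=a$ and $\kappa u=a'+f$ by \eqref{eqn:frenet}.
It yields
\[
\QA(\nu_3)\leq\int_{\partial\Sigma}(2X_3^2-1)=2\int_\Sigma\bigl(\abs{dX_3}^2-1\bigr)=-2\int_\Sigma\nu_3^2<0 .
\]
So $Z_0$ has dimension $2$, the form $\QA$ is nonpositive on it, and $Z_0\cap\ker\QA=0$.

Averaging over the powers of $r$ preserves $\ker\QA$ and shows that $Z_0$ and $Z_1$ are $\QA$-orthogonal.
Hence $Z_0\oplus Z_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knoid}]
Let $\Sigma_k$ be a prismatic $k$-noid, which exists by \cite{FranzSchulz,KKMS} (see \cite[Remark~1.2]{KS}).
Part \ref{it:cyclic} follows from Lemma~\ref{lem:mirrors} and Proposition~\ref{prop:cyclic}.
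For $k=3$ we combine them with \cite[Theorem~1.3]{PSW}, which says that the index is at most $6$ and that the nullity is $3$ in case of equality.

For part \ref{it:unique}, the symmetry group of $\Sigma$ acts faithfully on $\Omega$.
It contains the dihedral group of order $2k$ from Lemma~\ref{lem:mirrors} and an element reversing the axis.
By Lemma~\ref{lem:model} it therefore realises every automorphism of $\Omega$.
The reflection of $\Omega$ across the equator commutes with all automorphisms, so it is induced by an orthogonal map of the form $\operatorname{diag}(\epsilon,\epsilon,\epsilon')$ with $\epsilon,\epsilon'\in\{\pm1\}$.
This map is not the identity and fixes an arc in $\Sigma$.
By \ref{it:graph} no arc in $\Sigma$ lies on the axis, so the map is the reflection across $\{x_3=0\}$.
Thus $\Sigma$ is invariant under the prismatic group $G$.

The tetrahedron $W$ of $G$ is bounded by two vertical mirrors $\Pi_1,\Pi_2$, the plane $\{x_3=0\}$ and $\Sp^2$.
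By \cite[Lemma~B.4 and Corollary~B.5]{KS}, $\Sigma\cap W$ is a disc with four sides, lying on these four faces in this cyclic order up to an exchange of $\Pi_1$ and $\Pi_2$.
The exchange is realised by the reflection across the plane bisecting $W$, which normalises $G$.
After applying isometries, $\Sigma$ and $\Sigma_k$ are thus quadrilateral for the same enumeration, and they coincide by Theorem~\ref{thm:quadrilateral}.
The index and nullity of $\Sigma_k$ are $2k$ and $3$ by \cite[Theorem~1.1]{KS}.
\end{proof}

\subsection{The Lawson surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:Lawson}]
The group $G=\dih_k\times\Z_2\times\Z_2$ is generated by reflections and fixes no nonzero vector in $\R^4$.
Its tetrahedron $W\subset\Sp^3$ is bounded by two mirrors $\Pi_1,\Pi_2$ of $\dih_k$ and by $\{x_3=0\}$ and $\{x_4=0\}$.
Let $\Sigma$ be as in the theorem.
By \cite[Corollary~B.2]{KS}, the half $\Sigma\cap\{x_4\geq0\}$ has genus zero and $k$ boundary components.
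By \cite[Lemma~B.4, Corollary~B.5 and Remark~B.6]{KS}, $\Sigma\cap W$ is then a disc with four sides, lying on the four faces in the stated cyclic order up to an exchange of $\Pi_1$ and $\Pi_2$.
As before, an isometry normalising $G$ realises this exchange.
By Theorem~\ref{thm:quadrilateral}, any two surfaces satisfying the hypotheses are congruent, and $\xi_{1,k-1}$ is one of them \cite[§\,6]{Lawson}.
\end{proof}

\end{document}
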